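\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gotM}{\mathfrak{m}}
\newcommand{\wid}{\omega}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Width bounds the length of parabolic induction for non-archimedean $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich filtered the ring of representations of the $p$-adic general linear groups by an invariant called width, and proved that a product of two irreducible representations of width $1$ is multiplicity-free. We bound multiplicities on every level of this filtration. A product of irreducible representations of total width $k$, with $N$ segments in all, has length at most $N^{5(k-1)N}$. For each fixed $k\geq 3$ this is optimal up to the factor $\log N$ in the exponent.

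It follows that the largest decomposition number of an Ariki--Koike algebra of rank $n$, with fixed integral parameters of level at least $3$ and $q$ not a root of unity, is $\exp(n^{1/2+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$ and an irreducible supercuspidal representation $\rho$ of some $GL_d(F)$. The complex smooth finite-length representations of general linear groups over $F$ that are supported on the line $\{\rho\otimes|\det|^a\}_{a\in\mathbb Z}$ have a Grothendieck group $\R$, which parabolic induction turns into a commutative ring \cite{Zel}. The irreducible representations $L(\gotM)$ form a basis of $\R$, indexed by multisegments $\gotM$. We are concerned with the number of terms needed to expand a product in this basis.

The coefficients of such expansions are governed by Kazhdan--Lusztig polynomials of symmetric groups \cite{Hen}. If the factors have $N$ segments in all, the standard estimate $P_{x,w}(1)\leq 2^{\ell(w)}$ bounds the length of their product by $N!\,2^{N(N-1)/2}$. This takes no account of the nature of the factors.

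The simplest factors are the ladder representations of Lapid and M\'inguez \cite{LM}. Gurevich \cite{Gur} defined the \emph{width} $\wid(\pi)$ of $\pi=L(\gotM)$ as the least number of ladders into which $\gotM$ can be divided. He showed that width filters $\R$, and that a product of two ladder representations is multiplicity-free. The constituents of such a product were later determined in \cite{Gur2}; see also \cite{GR}. There has also been progress on irreducibility and on socles of more general products \cite{LM2,Dro}, but this does not control the rest of the composition series.

Our main result is a bound that applies to all products, and on all levels of the width filtration.

\begin{theorem}\label{main-1}
Let $\pi_i=L(\gotM_i)$, $i=1,\ldots,r$, be irreducible representations. Put $k=\wid(\pi_1)+\ldots+\wid(\pi_r)$, and let $N$ be the number of segments in $\gotM_1+\ldots+\gotM_r$. Then the length of $\pi_1\times\cdots\times\pi_r$ is at most
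\[
9^{(k-1)N\lceil\log_2N\rceil}\;\leq\; N^{5(k-1)N}.
\]
On the other hand, for every $t\geq1$ there is a product of three ladder representations with $N=9t$ in which some irreducible representation occurs at least $2^t$ times.
\end{theorem}

Thus the largest multiplicity in total width $k$ is $1$ for $k\leq2$, by \cite{Gur}, and is $\exp(N^{1+o(1)})$ for every fixed $k\geq3$. The point of the theorem is the upper bound. The lower bound is elementary, and exponential growth was recently found in \cite{GLTV} even for extensions between simple modules, in the closely related parabolic category $\mathcal O$ with three blocks.

Endpoints that are shared by all the ladders in a product can be left out of the count. This leads to our second result. For a partition $\lambda$ and $s\in\mathbb Z$, consider the ladder representation
\[
\pi(\lambda,s)=L\Big(\sum_i\,[s-i+1,\;s-i+\lambda_i]\Big).
\]

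\begin{theorem}\label{main-2}
Fix $k\geq3$ and $s_1,\ldots,s_k\in\mathbb Z$. Let $m_n$ and $l_n$ be the largest multiplicity and the largest length that occur among the products
\[
\pi(\lambda^1,s_1)\times\cdots\times\pi(\lambda^k,s_k),\qquad |\lambda^1|+\ldots+|\lambda^k|\leq n .
\]
There are constants $c,C>0$ such that, for all large $n$,
\[
\exp(c\sqrt n)\;\leq\; m_n\;\leq\; l_n\;\leq\;\exp(C\sqrt n\log n).
\]
\end{theorem}

The multiplicities in these products are the decomposition numbers of the Specht modules of the complex Ariki--Koike algebras with parameters $q^{s_1},\ldots,q^{s_k}$, for $q$ not a root of unity \cite{Ari,Vaz}. In level $2$ they are $0$ or $1$ \cite{LMi}. Theorem \ref{main-2} gives their growth exponent in all higher levels. In particular, the length of a Specht module is subexponential in $n$, although its dimension can be as large as $(n!)^{1/2+o(1)}$.

The proof of the upper bound does not use the Jacquet module method of \cite{Gur}. By the Kazhdan--Lusztig inversion formula, a multiplicity in a product of $k$ ladders is, up to sign, the \emph{value} of a Kazhdan--Lusztig immanant at a $0$--$1$ matrix of rank at most $k$. This is the numerical form of parabolic-singular duality \cite{BGS}. By work of Stembridge \cite{Ste}, Haiman \cite{Hai} and Rhoades--Skandera \cite{RS}, these immanants are positive on planar networks. Our matrix is usually not totally non-negative, so we realize it by a network with weights $\pm1$ and then discard the signs. The network merges bundles of $k$ wires along a binary tree, and every path meets only $O(k\log N)$ crossings.

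These results bound the composition series; they do not give a rule for it. We also leave open the best dependence on $k$, and the following question.

\begin{question}
Can the logarithm be removed from Theorem \ref{main-1}? That is, is the length of a product of total width $k$ at most $C_k^{\,N}$, for a constant $C_k$?
\end{question}

\section{Notation and preliminaries}

\subsection{Generalities}
We write $[\pi]\in\R$ for the class of a representation $\pi$. For $\alpha,\beta\in\R$, the notation $\alpha\geq\beta$ means that $\alpha-\beta$ is the class of a representation. This relation is preserved under multiplication by elements $\gamma\geq0$. For $\alpha\geq0$ we write $\len(\alpha)$ for its length.

For integers $a\leq b$, let $L([a,b])$ be the essentially square-integrable representation with supercuspidal support $\rho|\det|^a,\ldots,\rho|\det|^b$. Set
\[
x_{a,b}=[L([a,b])]\quad(a\leq b),\qquad x_{a,a-1}=1,\qquad x_{a,b}=0\quad(b<a-1).
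\]
The ring $\R$ is freely generated by the $x_{a,b}$ with $a\leq b$ \cite{Zel}. A multisegment $\gotM$ is a finite formal sum of segments $[a,b]$, in which trivial segments $[a,a-1]$ are ignored. As in \cite{Gur}, $L(\gotM)$ denotes the irreducible representation attached to $\gotM$ by the Langlands classification. We always have
\begin{equation}\label{sum}
[L(\gotM_1)]\cdot[L(\gotM_2)]\geq[L(\gotM_1+\gotM_2)].
\end{equation}
We abbreviate $[m]=\{1,\ldots,m\}$.

\subsection{Ladders and derivatives}
A multisegment $\sum_i[a_i,b_i]$ is a \emph{ladder} if both sequences $(a_i)$ and $(b_i)$ are strictly increasing. The following form of the filtration theorem is proved in \cite[Section 3]{Gur}.

\begin{proposition}\label{width}
If $L(\gotM)$ is a subquotient of a product of $k$ ladder representations, then $\gotM$ does not contain $k+1$ non-trivial segments $\Delta_1\subseteq\ldots\subseteq\Delta_{k+1}$, counted with multiplicity.
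\end{proposition}

For $b\in\mathbb Z$, let $\partial_b$ be the derivation of $\R$ with $\partial_bx_{a,b}=x_{a,b-1}$ and $\partial_bx_{a,b'}=0$ for $b'\neq b$. It is given by a component of a Jacquet functor, so $\alpha\geq0$ implies $\partial_b\alpha\geq0$. We need the following part of the results of Jantzen \cite{Jan} and M\'inguez \cite{Min}; see also \cite[Section 5]{LM2}.

\begin{proposition}\label{deriv}
Let $\sigma=L(\gotM)$, and let $e$ be the largest integer with $\partial_b^e[\sigma]\neq0$. Then $\partial_b^e[\sigma]/e!$ is the class of an irreducible representation. Moreover, $e\geq n_b-n_{b-1}$, where $n_c$ is the number of segments of $\gotM$ that end at $c$.
\end{proposition}

\subsection{Kazhdan--Lusztig immanants}
Permutations are multiplied from left to right, so that $(xy)(i)=y(x(i))$. For $x\in S_N$ put $\bar x(i)=N+1-x(i)$. Let $P_{x,w}$ denote the value at $1$ of the Kazhdan--Lusztig polynomial, and let
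\[
C_w=\sum_{x\in S_N}P_{x,w}\,x\;\in\;\mathbb Z[S_N].
\]
These elements form a basis. We use the following standard facts \cite{KL,KL2,Spr}.
\begin{enumerate}
\item[(K1)] We have $P_{x,w}=P_{x^{-1},w^{-1}}\geq0$ and $P_{e,w}\geq1$. If $w$ lies in a standard Young subgroup $W=S_{N_1}\times\cdots\times S_{N_t}$, then $P_{x,w}=0$ for $x\notin W$, and $P_{x,w}=\prod_iP_{x_i,w_i}$ for $x\in W$.
\item[(K2)] Each product $C_uC_v$ is a non-negative combination of the $C_w$. If $w$ is the longest element of a standard Young subgroup $W$, then $C_w=\sum_{x\in W}x$.
\item[(K3)] For all $x\in S_N$, we have $x=\sum_u\sgn(x)\sgn(u)P_{\bar x,\bar u}\,C_u$.
\end{enumerate}

For an $N\times N$ matrix $g$ over a commutative ring, put $g_x=\prod_ig_{i,x(i)}$ and $\langle g\rangle=\sum_xg_x\,x$. The \emph{Kazhdan--Lusztig immanants} \cite{RS} of $g$ are defined by
\[
\langle g\rangle=\sum_{w\in S_N}\Imm_w(g)\,C_w .
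\]
Comparing coefficients and using (K3), we get
\begin{equation}\label{inv}
g_x=\sum_wP_{x,w}\Imm_w(g),\qquad \Imm_u(g)=\sum_x\sgn(x)\sgn(u)P_{\bar x,\bar u}\;g_x .
\end{equation}
In particular, $\Imm_e=\det$.

Now let $a_1\leq\ldots\leq a_N$ and $b_1\leq\ldots\leq b_N$ be integers. We call $w\in S_N$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $w(i)>w(i+1)$ whenever $a_i=a_{i+1}$, and $w^{-1}(j)>w^{-1}(j+1)$ whenever $b_j=b_{j+1}$;
\item[(A2)] $a_i\leq b_{w(i)}+1$ for all $i$.
\end{enumerate}
Distinct admissible permutations give distinct multisegments $\gotM_w=\sum_i[a_i,b_{w(i)}]$. The Kazhdan--Lusztig character formula for $\R$ reads as follows.

\begin{proposition}\label{KLformula}
Let $X=(x_{a_i,b_j})_{i,j=1}^N$. Then $\Imm_w(X)=[L(\gotM_w)]$ if $w$ is admissible, and $\Imm_w(X)=0$ otherwise.
\end{proposition}

We refer to \cite{Hen}, and for this formulation to \cite[Proposition 2.2, Theorems 3.1 and 5.2]{GR}. The latter uses the Zelevinsky classification. The two classifications are exchanged by a ring automorphism of $\R$ that permutes the irreducible classes (see \cite{LM2}).

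For finite sets $A,B\subseteq\mathbb Z$ of equal size, put
\[
D(A,B)=\det(x_{a,b})_{a\in A,\,b\in B},
\]
with rows and columns in increasing order. By the case $w=e$ of Proposition \ref{KLformula}, $D(A,B)$ is $0$, $1$, or the class of a ladder representation, and every ladder representation arises in this way. This is the determinantal formula of \cite{LM}.

\section{A bound on length}

\begin{definition}
A \emph{$k$-datum} is a tuple $\dd=(A_j,B_j)_{j=1}^k$ of finite subsets of $\mathbb Z$ with $|A_j|=|B_j|$. Its \emph{size} is $N=\sum_j|A_j|$. We write $\Pi(\dd)=\prod_jD(A_j,B_j)\geq 0$.
\end{definition}

Given $\dd$, list the elements of $A_1,\ldots,A_k$, with repetitions, as $a_1\leq\ldots\leq a_N$. Let $c(i)\in[k]$ be the index of the set that $a_i$ came from. Ties are listed in increasing order of this index. Define $b_1\leq\ldots\leq b_N$ and $c':[N]\to[k]$ in the same way from $B_1,\ldots,B_k$. Let $x_0$ be the permutation with $c'\circ x_0=c$ that is increasing on each fibre of $c$, and put
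\begin{equation}\label{mu}
\mu_w=\sgn(x_0)\sum_{x\,:\;c'\circ x=c}\sgn(x)\,P_{x,w},\qquad w\in S_N.
\end{equation}

For a map $\varphi:[m]\to[m']$, let $M_\varphi$ be the $m\times m'$ matrix whose $(p,q)$ entry is $1$ if $\varphi(p)=q$, and $0$ otherwise. Note that $M_\varphi M_\psi=M_{\psi\circ\varphi}$.

\begin{lemma}\label{duality}
We have $\Pi(\dd)=\sum\mu_w[L(\gotM_w)]$, the sum being over admissible $w$. Furthermore, put $c''(j)=c'(N+1-j)$ and $g=M_cM_{c''}^{\mathsf T}$. Then $|\mu_w|=|\Imm_{\bar w}(g)|$ for all $w\in S_N$.
\end{lemma}

\begin{proof}
Let $X$ be as in Proposition \ref{KLformula}. Expanding the $k$ determinants gives
\[
\Pi(\dd)=\sgn(x_0)\sum_{x\,:\;c'\circ x=c}\sgn(x)X_x .
\]
By the first identity in \eqref{inv}, this equals $\sum_w\mu_w\Imm_w(X)$, and the first claim follows.

The entry $g_{i,j}$ is $1$ if $c(i)=c'(N+1-j)$, and $0$ otherwise. Hence $g_{\bar x}$ is $1$ if $c'\circ x=c$, and $0$ otherwise. Apply the second identity in \eqref{inv} with $u=\bar w$, and substitute $\bar x$ for $x$. We obtain
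\[
\Imm_{\bar w}(g)=\sum_x\sgn(x)\sgn(w)P_{x,w}\,g_{\bar x}=\sgn(w)\sgn(x_0)\,\mu_w.\qedhere
\]
\end{proof}

Call a real matrix \emph{elementary} if it is square and diagonal, or if it is of the form $M_\varphi$ or $M_\varphi^{\mathsf T}$ with $\varphi$ weakly increasing. Pictorially, such matrices put weights on parallel wires, or merge and split wires without letting them cross. Given a factorization $g=E_1\cdots E_t$ into elementary matrices, we write
\[
g^+=|E_1|\cdots|E_t|,
\]
where absolute values are taken entrywise. The matrix $g^+$ depends on the factorization.

The next proposition rests on the positivity argument of \cite{Ste,Hai,RS}. We give a full proof, since we need rectangular factors.

\begin{proposition}\label{domination}
For every factorization of an $N\times N$ matrix $g$ into elementary matrices,
\[
\sum_{u\in S_N}|\Imm_u(g)|\;\leq\;\prod_{i=1}^Ng^+_{i,i}\;.
\]
\end{proposition}

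\begin{proof}
Throughout the proof, $p,q,r$ denote weakly increasing sequences of length $N$. The stabilizer $W_q\subseteq S_N$ of $q$ is a standard Young subgroup. Let $Z_q$ be the sum of its elements. For a rectangular matrix $A$, let $A[p,q]=(A_{p_i,q_j})_{i,j=1}^N$. We claim that
\begin{equation}\label{CB}
\langle(AB)[p,r]\rangle=\sum_q\frac1{|W_q|}\,\langle A[p,q]\rangle\,\langle B[q,r]\rangle .
\end{equation}
Indeed, the coefficient of $z\in S_N$ on the right is
\[
\sum_q\frac1{|W_q|}\sum_{x\in S_N}\prod_iA_{p_i,q_{x(i)}}B_{q_{x(i)},r_{z(i)}}.
\]
The sequence $q\circ x$ runs over all rearrangements of $q$, each one $|W_q|$ times. So this coefficient is $\prod_i(AB)_{p_i,r_{z(i)}}$, which proves \eqref{CB}.

Next, we compute $\langle E[p,q]\rangle$ for an elementary matrix $E$.
\begin{itemize}
\item If $E$ is diagonal, it is $(\prod_iE_{p_i,p_i})Z_p$ when $p=q$, and $0$ otherwise.
\item If $E=M_\varphi$, it is the sum of those $x$ with $\varphi\circ p=q\circ x$. Since $\varphi\circ p$ is weakly increasing, this is $Z_q$ when $q=\varphi\circ p$, and $0$ otherwise.
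\item If $E=M_\varphi^{\mathsf T}$, it is likewise $Z_p$ when $p=\varphi\circ q$, and $0$ otherwise.
\end{itemize}
Applying \eqref{CB} repeatedly, with outer sequences $(1,\ldots,N)$, we arrive at expressions
\[
\langle g\rangle=\sum_\alpha e_\alpha Y_\alpha,\qquad\langle g^+\rangle=\sum_\alpha|e_\alpha|\,Y_\alpha .
\]
Here the $e_\alpha$ are real numbers and each $Y_\alpha$ is a product of elements $Z_q$. By (K2), each $Y_\alpha$ is a non-negative combination of the $C_u$. Therefore $|\Imm_u(g)|\leq\Imm_u(g^+)$ for all $u$. Finally, (K1) and \eqref{inv} give
\[
\sum_u\Imm_u(g^+)\leq\sum_uP_{e,u}\Imm_u(g^+)=\prod_ig^+_{i,i}.\qedhere
\]
\end{proof}

Say that a matrix $A$ has \emph{cost at most} $\kappa$ if it admits a factorization into elementary matrices for which all row sums of $A^+$ are at most $\kappa$. Suppose that $A$ and $B$ have costs at most $\kappa$ and $\kappa'$. Then $AB$, when defined, has cost at most $\kappa\kappa'$. The block-diagonal sum $A\oplus B=(A\oplus I)(I\oplus B)$ has cost at most $\max(\kappa,\kappa')$, because $E\oplus I$ and $I\oplus E$ are elementary whenever $E$ is.

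\begin{lemma}\label{cost}
For every map $c:[N]\to[k]$, the matrix $M_c$ has cost at most $3^{(k-1)\lceil\log_2N\rceil}$.
\end{lemma}

\begin{proof}
We start with a single crossing. Writing maps as lists of their values, put
\[
U=M_{(1,1,2,2)}^{\mathsf T}M_{(1,2,2,3)}=\begin{pmatrix}1&1&0\\0&1&1\end{pmatrix}.
\]
Then
\[
U\operatorname{diag}(-1,1,-1)\,U^{\mathsf T}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad UU^{\mathsf T}=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
Taking block-diagonal sums, we see that the matrix of any product of \emph{disjoint} adjacent transpositions has cost at most $3$.

Now consider the map $\tau=(1,\ldots,k,1,\ldots,k)$ from $[2k]$ to $[k]$. We have $M_\tau=M_\theta M_\varphi$, where $\varphi=(1,1,2,2,\ldots,k,k)$ is weakly increasing, and $\theta\in S_{2k}$ is given by $\theta(j)=2j-1$ and $\theta(k+j)=2j$ for $j\in[k]$. Moreover $\theta=\theta_1\cdots\theta_{k-1}$, where $\theta_s$ is the product of the disjoint transpositions
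\[
(k-s+2i-1,\;k-s+2i),\qquad i=1,\ldots,s.
\]
Hence $M_\tau$ has cost at most $3^{k-1}$.

We now show by induction on $h$ that $M_c$ has cost at most $3^{(k-1)h}$ when $N\leq2^h$. If $N=1$, then $M_c$ is elementary and has cost at most $1$. Otherwise, cut the list $c$ into two non-empty consecutive parts $c_1,c_2$ of lengths at most $2^{h-1}$. Then $M_c=(M_{c_1}\oplus M_{c_2})M_\tau$, and the claim follows.
\end{proof}

\begin{proposition}\label{main-prop}
For every $k$-datum $\dd$ of size $N\geq 1$,
\[
\len\Pi(\dd)\;\leq\;9^{(k-1)N\lceil\log_2N\rceil}\;\leq\;N^{5(k-1)N}.
\]
\end{proposition}

\begin{proof}
Put $\kappa=3^{(k-1)\lceil\log_2N\rceil}$, and factor $M_c$ and $M_{c''}$ according to Lemma \ref{cost}. The transpose of an elementary matrix is elementary. So we obtain a factorization of $g=M_cM_{c''}^{\mathsf T}$ with $g^+=M_c^+(M_{c''}^+)^{\mathsf T}$, and all entries of $g^+$ are at most $\kappa^2$. By Lemma \ref{duality} and Proposition \ref{domination},
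\[
\len\Pi(\dd)\leq\sum_{w\in S_N}|\mu_w|=\sum_{u\in S_N}|\Imm_u(g)|\leq\kappa^{2N}.
\]
It remains to check that $9^{\lceil\log_2N\rceil}\leq N^5$. This is immediate for $N\leq3$. For $N\geq4$ it follows from $9^{\lceil\log_2N\rceil}\leq9N^{3.2}$ and $N^{1.8}\geq9$.
\end{proof}

We turn to the lower bound. Call a datum \emph{saturated} if $a_N<b_1$. For such data, condition (A2) is vacuous.

\begin{lemma}\label{double}
Let $A$ be a set of three integers, and let $\max A<e_1<\ldots<e_6$. Then some irreducible representation occurs at least twice in
\[
D(A,\{e_1,e_3,e_5\})\cdot D(A,\{e_2,e_4,e_6\})^2.
\]
\end{lemma}

\begin{proof}
The elements $p_{ijl}=D(A,\{e_i,e_j,e_l\})$ are classes of ladder representations. They are also the maximal minors of a $3\times6$ matrix, so they satisfy the Pl\"ucker relations
\begin{gather*}
p_{135}p_{246}=p_{146}p_{235}+p_{346}p_{125}+p_{123}p_{456},\\
p_{235}p_{246}=p_{234}p_{256}+p_{236}p_{245},\qquad p_{146}p_{256}=p_{126}p_{456}+p_{156}p_{246},\\
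p_{125}p_{246}=p_{126}p_{245}+p_{124}p_{256},\qquad p_{346}p_{245}=p_{234}p_{456}+p_{246}p_{345}.
\end{gather*}
Thus
\[
p_{135}\,p_{246}^2\;\geq\;p_{146}\,p_{234}\,p_{256}+p_{346}\,p_{126}\,p_{245}\;\geq\;2\,p_{126}\,p_{234}\,p_{456}.\qedhere
\]
\end{proof}

\begin{lemma}\label{concat}
Let $\dd^p=(A^p_j,B^p_j)_{j=1}^k$, $p=1,\ldots,t$, be $k$-data. Suppose that for $p<p'$, every element of $\bigcup_jA_j^p$ is smaller than every element of $\bigcup_jA_j^{p'}$, and likewise for the sets $B_j^p$. Suppose also that $\dd=(\bigcup_pA_j^p,\bigcup_pB_j^p)_{j=1}^k$ is saturated.

If each $\Pi(\dd^p)$ has a constituent of multiplicity $\nu_p$, then $\Pi(\dd)$ has a constituent of multiplicity $\nu_1\cdots\nu_t$.
\end{lemma}

\begin{proof}
Let $w_p$ be the admissible permutation for $\dd^p$ that labels the given constituent. The block permutation $w=(w_1,\ldots,w_t)$ is admissible for $\dd$, since equal endpoints occur only within a block. By (K1), only block permutations $x$ contribute to the sum \eqref{mu} for $\mu_w$, and that sum factors as $\mu_{w_1}\cdots\mu_{w_t}$. Now apply Lemma \ref{duality}.
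\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Divide each $\gotM_i$ into $\wid(\pi_i)$ ladders. This gives a $k$-datum $\dd$ of size $N$, and \eqref{sum} shows that $[\pi_1\times\cdots\times\pi_r]\leq\Pi(\dd)$. The upper bound then follows from Proposition \ref{main-prop}. For the lower bound, apply Lemma \ref{concat} to $t$ data of the form in Lemma \ref{double}, placed one after another.
\end{proof}

\section{Shared endpoints}

The numbers $\mu_w$ and condition (A1) depend only on the relative order of the elements of the sets $A_j$, and on the relative order of the elements of the sets $B_j$. We call this information the \emph{pattern} of $\dd$. By Lemma \ref{duality}, all saturated data with the same pattern as $\dd$ give products of the same length. We denote that length by $\len^*(\dd)$. It is the sum of the numbers $\mu_w\geq0$ over all $w$ that satisfy (A1). Consequently,
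\begin{equation}\label{star}
\len\Pi(\dd)\leq\len^*(\dd).
\end{equation}
Since $P_{x,w}=P_{x^{-1},w^{-1}}$, the number $\len^*(\dd)$ is unchanged when $A_j$ and $B_j$ are interchanged for all $j$.

\begin{lemma}\label{delete}
Let $\dd$ be a $k$-datum, and let $a\in\bigcap_jA_j$ and $b\in\bigcap_jB_j$. Put $\dd'=(A_j\setminus\{a\},B_j\setminus\{b\})_{j=1}^k$. Then $\len^*(\dd')=\len^*(\dd)$.
\end{lemma}

\begin{proof}
We first reduce to the case where $b$ is the least element of $\bigcup_jB_j$. Suppose that it is not. Only the pattern matters, so we may assume that $\dd$ is saturated and that $\bigcup_jB_j$ is an interval. Let $p\geq1$ be the number of indices $j$ with $b-1\in B_j$. Let $\tilde\dd=(A_j,\tilde B_j)_j$ be obtained by interchanging $b-1$ and $b$ in all the sets $B_j$.

The effect of $\partial_b$ on $D(A_j,B_j)$ is to replace the column indexed by $b$ with the column indexed by $b-1$. The result is $0$ if $b-1\in B_j$, and $D(A_j,\tilde B_j)$ otherwise. In both cases it is killed by $\partial_b$. Hence
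\[
\partial_b^{k-p}\,\Pi(\dd)=(k-p)!\;\Pi(\tilde\dd),\qquad\partial_b^{k-p+1}\,\Pi(\dd)=0.
\]
Let $\sigma=L(\gotM_w)$ be a constituent of $\Pi(\dd)$. By positivity, $\partial_b^{k-p+1}[\sigma]=0$. On the other hand, $\gotM_w$ has $k$ non-trivial segments ending at $b$, and $p$ ending at $b-1$. By Proposition \ref{deriv}, $\partial_b^{k-p}[\sigma]/(k-p)!$ is an irreducible class. It follows that $\len^*(\tilde\dd)=\len^*(\dd)$.

Deleting the shared end $b-1$ from $\tilde\dd$ leaves the same pattern of ends as deleting $b$ from $\dd$. By repeating this step, we may therefore assume that $b$ is the least end. By the symmetry noted above, we may also assume that $a$ is the least element of $\bigcup_jA_j$. We keep $\dd$ saturated.

Let $L(\gotM_w)$ be a constituent of $\Pi(\dd)$. We claim that all $k$ segments of $\gotM_w$ that begin at $a$ are equal to $[a,b]$. If not, $\gotM_w$ contains a segment $[a,b']$ with $b'>b$. This segment contains the $k$ segments that end at $b$, which are themselves nested. That contradicts Proposition \ref{width}.

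Now let $\dd''$ be obtained from $\dd$ by replacing $b$ with $a-1$ in all the sets $B_j$. It has the same pattern as $\dd$. By the claim, every $w$ that satisfies (A1) and has $\mu_w\neq0$ also satisfies (A2) for $\dd''$. Thus $\len\Pi(\dd'')=\len^*(\dd)$. Each determinant in $\Pi(\dd'')$ has first column $(1,0,\ldots,0)^{\mathsf T}$, so $\Pi(\dd'')=\Pi(\dd')$. As $\dd'$ is saturated (or empty), the lemma follows.
\end{proof}

\begin{corollary}\label{specht}
Let $s=\min_js_j$ and $S=\sum_{j=1}^k(s_j-s)$. For partitions $\lambda^1,\ldots,\lambda^k$ of total size at most $n$, where $n\geq1$, the length of $\pi(\lambda^1,s_1)\times\cdots\times\pi(\lambda^k,s_k)$ is at most $K^{5(k-1)K}$, where $K=S+k\sqrt{kn}$.
\end{corollary}

\begin{proof}
Pad each ladder with trivial segments, by taking
\[
A_j=\{s-n+1,\ldots,s_j\},\qquad B_j=\{s_j-i+\lambda^j_i\;:\;1\leq i\leq n+s_j-s\}.
\]
Then $D(A_j,B_j)=[\pi(\lambda^j,s_j)]$. This datum has size $kn+S$, and $|\bigcap_jA_j|=n$.

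Let $\delta_j=\#\{i:\lambda^j_i\geq i\}$ and $\delta=\sum_j\delta_j\leq n$. Since $\delta_j^2\leq|\lambda^j|$, we have $\delta\leq\sqrt{kn}$. Exactly $\delta_j$ elements of $B_j$ are at least $s_j$. The rest lie in $\{s-n,\ldots,s_j-1\}$, a set of the same size as $B_j$. So $B_j$ omits exactly $\delta_j$ elements of that set, and therefore $|\bigcap_jB_j|\geq n-\delta$.

Apply Lemma \ref{delete} $n-\delta$ times. We reach a datum of size $S+k\delta\leq K$ with the same value of $\len^*$. If it is empty, that value is $1$. Otherwise, apply Proposition \ref{main-prop} to a saturated datum with its pattern. The statement now follows from \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
The upper bound follows from Corollary \ref{specht}.

For the lower bound we take $\lambda^j$ to be empty for $j>3$, so we may assume that $k=3$. Let $s=\min_js_j$ and $s'=\max_js_j$, and fix $t\geq1$. For $p=1,\ldots,t$, put
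\begin{gather*}
A_1^p=A_2^p=A_3^p=s-3(t-p+1)+\{1,2,3\},\\
B_1^p=s'+6(p-1)+\{1,3,5\},\qquad B_2^p=B_3^p=s'+6(p-1)+\{2,4,6\}.
\end{gather*}
Add one more block, which may be empty, with
\[
A_j^{t+1}=\{s+1,\ldots,s_j\},\qquad B_j^{t+1}=s'+6t+\{1,\ldots,s_j-s\}.
\]
The union $\dd=(A_j,B_j)_{j=1}^3$ of these blocks is saturated. By Lemmas \ref{double} and \ref{concat}, $\Pi(\dd)$ has a constituent of multiplicity at least $2^t$.

Each $A_j$ is an interval with largest element $s_j$. Hence $D(A_j,B_j)=[\pi(\lambda^j,s_j)]$ for a partition $\lambda^j$. This partition has at most $3t+s'-s$ parts, each at most $9t+2(s'-s)$. The total size is therefore $O(t^2)$, and we conclude that $m_n\geq\exp(c\sqrt n)$ for some $c>0$ and all large $n$.
\end{proof}

\end{document}
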